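\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\smallsetminus}

\title{Pulling Apart Parallel 2--spheres\\ without Whitney Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Schneiderman and Teichner that a
homology class of square zero in a simply connected $4$--manifold is
represented by arbitrarily many pairwise disjoint immersed $2$--spheres.
The spheres are obtained from parallel copies of an embedded surface by
capping off one handle at a time. The argument uses only general position,
finger moves and elementary properties of the lower central series.

\medskip\noindent
2020 Mathematics Subject Classification: Primary 57K40; Secondary 57N35.

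\noindent
Keywords and Phrases: $2$--sphere, $4$--manifold, disjoint immersion,
finger move, lower central series.
\end{abstract}

\section{Introduction}

When can finitely many maps of $2$--spheres into a $4$--manifold $X$ be
deformed until no two of their images meet? If this is possible then,
following Schneiderman and Teichner \cite{ST2}, the maps are said to be
\emph{pulled apart} by the deformation. Each sphere may still intersect
itself.

The intersection numbers between distinct spheres must vanish, but for
three or more spheres this is not enough, even if $X$ is simply connected.
The standard example consists of the three spheres obtained by attaching
$0$-framed $2$--handles to $B^4$ along the Borromean rings
(see \cite{Ma} and \cite[Sec.~8.2]{ST2}).

\subsection*{Pulling apart parallel 2--spheres}

The opening theorem of \cite{ST2} says that there are no further
obstructions when all the spheres are the same. Our purpose is to give an
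elementary proof of it, which is completed in Section~\ref{sec:parallel}.

\begin{thm}[{\cite[Thm.~1]{ST2}}]\label{thm:parallel}
Let $A_0\colon S^2\to X$ be a map into a simply connected $4$--manifold,
and let $m\geq 2$. Then $m$ copies of $A_0$ can be pulled apart if and only
if $[A_0]\cdot[A_0]=0$.
\end{thm}

The statement in \cite{ST2} also asks that $A_0$ have normal Euler number
zero, a normalization that we will not need.

\begin{rem}\label{rem:category}
The manifold $X$ may be non-compact, have boundary, or be non-smoothable.
Deleting the boundary and one interior point changes neither $\pi_1$ nor
$H_2$ with its intersection form, and leaves a smoothable manifold
\cite[Sec.~8.2]{FQ}. So from now on $X$ is smooth, oriented, simply
connected and without boundary. By the Hurewicz theorem, homologous maps
$S^2\to X$ are homotopic.
\end{rem}

\subsection{From disjoint surfaces to disjoint spheres}

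A class of square zero has as many disjoint representatives as we like if
their genus is allowed to be positive: take parallel copies of an embedded
surface. We start from these and remove the genus.

Let $F=F_1\cup\dots\cup F_m$ be a union of pairwise disjoint, closed,
connected, oriented, immersed surfaces in $X$. By a \emph{system of
longitudes} we mean push-offs into $X\sm F$ of a symplectic basis of curves
on each $F_i$ (Definition~\ref{def:longitudes}). The lower central series
of a group $G$ is written $G_1=G$, $G_{q+1}=[G,G_q]$. The following
criterion is proved in Section~\ref{sec:criterion}.

\begin{thm}\label{thm:criterion}
If $F$ has a system of longitudes lying in $\pi_1(X\sm F)_{m+1}$, then the
classes $[F_1],\dots,[F_m]\in H_2(X)$ are represented by maps of
$2$--spheres with pairwise disjoint images.
\end{thm}

The idea is that finger moves make a dual pair of longitudes
null-homotopic, so that one of the two curves bounds a cap. Because the
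dual longitude is null-homotopic too, deleting the cap does not change the
nilpotent quotients of the fundamental group of the complement. The next
cap can therefore be chosen to miss this one, and so on.

Parallel copies of a suitably framed surface satisfy the hypothesis for the
same reason that the longitude of a classical knot lies in every term of
the lower central series: the exterior has cyclic first homology.

\subsection{Relation to earlier work}

The only earlier proof of Theorem~\ref{thm:parallel} known to us is the one
in \cite[Sec.~6]{ST2}. It has two cases, according to the value of the
order~$1$ invariant $\tau_1(A_0)$. If this vanishes, then
\cite[Thm.~2]{ST1} provides a Whitney tower of order~$2$, and
\cite[Lem.~3]{S} raises its order arbitrarily. The tower is then extended
to parallel copies of $A_0$, which are separated by \cite[Thm.~4]{ST2}. If
$\tau_1(A_0)\neq 0$, a slice disk for the square knot is used to move the
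obstruction into a ball, where it is dealt with by Milnor's theorem that
boundary links are link-homotopically trivial. The proof below uses none of
these results. It involves no Whitney disks, no invariant $\tau_1$ and no
division into cases. The general obstruction theory of \cite{ST2} and its
other applications are not treated here.

Our tools are classical. Lemma~\ref{lem:nilpotent} is the nilpotency of the
Milnor group \cite{Mi}, a case of Fitting's theorem, and
Lemma~\ref{lem:finger} is due to Casson \cite{Ca}. The two are combined by
Freedman and Teichner \cite{FT}, and by Krushkal and Teichner in their
proof of the Grope Lemma \cite[Sec.~3]{KT}, which is the argument closest
to ours. There, disjoint gropes are given at the outset. Our hypothesis
gives no such disjointness, so we have to show that it survives the choice
of each cap. For this we use the torus dual to a cap, familiar from
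\cite[Ch.~2]{FQ} and \cite[Sec.~4]{KT}. The computation is an elementary
instance of the phenomenon in Stallings' theorem \cite{St}, and it takes
the place of contraction and push-off \cite[Sec.~2.3]{FQ}. Conditions on
longitudes like that of Theorem~\ref{thm:criterion} appear in the study of
$k$-cobordism and $k$-slice links \cite{Co,IO}. Finally, the choice of
framing in Section~\ref{sec:parallel} plays a role similar to that of
boundary twisting in \cite{S}.

\section{Surfaces and their complements}\label{sec:prelim}

Immersions are generic, so their only singularities are transverse interior
double points. Loops are left unbased when we only ask whether they lie in
a normal subgroup.

\subsection{Meridians, longitudes and caps}\label{sec:meridians}

Let $S$ be a connected surface without boundary, immersed by a proper map
in a connected $4$--manifold $Y$. Paths in $Y$ generically miss $S$, and
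null-homotopies generically meet it in finitely many transverse points.
Hence $Y\sm S$ is connected, and
\begin{equation}\label{eq:gp}
\begin{gathered}
\pi_1(Y\sm S)\to\pi_1Y\ \text{ is onto, with kernel}\\
\text{normally generated by a meridian of $S$.}
\end{gathered}
\end{equation}

\begin{defn}\label{def:longitudes}
Let $F=F_1\cup\dots\cup F_m$ be as in the introduction. Choose pairwise
disjoint pairs $(\alpha_j,\beta_j)$, $1\leq j\leq n$, of simple closed
curves on $F$, away from the double points. We require that $\alpha_j$ meet
$\beta_j$ transversely in one point, and that the number of pairs on $F_i$
equal its genus. Choose also a unit normal field $v$ to $F$ along these
curves. The small push-offs $\alpha_j',\beta_j'$ in the direction $v$ form
a \emph{system of longitudes}.

A \emph{cap} on $\alpha_j$ is an immersed disk with boundary $\alpha_j$ and
interior in $X\sm F$, which near its boundary agrees with the annulus
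between $\alpha_j$ and $\alpha_j'$. No framing condition is imposed on it.
\end{defn}

Below, $K$ denotes the union of $F$ with pairwise disjoint caps on
$\alpha_1,\dots,\alpha_k$, for some $k\geq 0$. These caps miss $\alpha_j$
and $\beta_j$ for $j>k$, so sufficiently small push-offs
$\alpha_j',\beta_j'$ are well defined up to homotopy in $X\sm K$. Deleting
the double points and the $\alpha$-curves from $F_i$ leaves a connected
surface. Therefore the oriented meridians of $F_i$ form a single conjugacy
class in $\pi_1(X\sm K)$, and we write $\mu_i$ for one of them.

\subsection{Milnor's relations}

\begin{lem}\label{lem:nilpotent}
If a group $G$ is normally generated by $\mu_1,\dots,\mu_m$, then $G_{m+1}$
lies in the normal closure of the elements $[\mu_i,g\mu_ig^{-1}]$, where
$1\leq i\leq m$ and $g\in G$.
\end{lem}

\begin{proof}
Modulo these elements, the conjugates of each $\mu_i$ commute with one
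another. So it suffices to show that $M_{m+1}=1$ for any group $M$
generated by $m$ abelian normal subgroups. This is clear for $m=0$. For
$m>0$, let $A$ be any one of these subgroups. Induction applied to $M/A$
gives $M_m\subset A$, so $M_m$ commutes with $A$. Thus $M_m$ is central.
\end{proof}

\subsection{Finger moves}

\begin{lem}[Casson]\label{lem:finger}
Let $G=\pi_1(X\sm K)$ and $g\in G$. There is a finger move of $F_i$ through
itself that replaces $G$ by its quotient by the relation
$[\mu_i,g\mu_ig^{-1}]=1$. It is supported in a ball missing the caps, the
curves $\alpha_j,\beta_j$, and the other components of $F$. The quotient map
sends the class of any loop outside this ball to the class of the same loop.
\end{lem}

\begin{proof}
We recall the argument; see \cite{Ca} or \cite[XII.2]{Ki}. Let $w$ be the
path from the basepoint to $F_i$ that is used to base $\mu_i$. Perturb
$w^{-1}gw$ to an embedded arc with its endpoints at generic points of $F_i$
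and its interior in $X\sm K$. A thin $4$--ball $B$ around this arc meets
$K$ in two standard disjoint disks of $F_i$. The group
$\pi_1(\partial B\sm K)\cong\pi_1(B\sm K)$ is free on their meridians,
which represent $\mu_i$ and $g\mu_ig^{-1}$.

The finger move pushes one disk through the other inside $B$. In this
standard local model the new complement has fundamental group $\Z^2$ on the
same two meridians, the commutator relation coming from the Clifford torus
at either new double point. Now apply van Kampen's theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:criterion}

We construct pairwise disjoint caps on $\alpha_1,\dots,\alpha_n$, changing
the $F_i$ along the way by the finger moves of Lemma~\ref{lem:finger}.
These moves keep the $F_i$ pairwise disjoint and preserve their homology
classes. The inductive hypothesis, for $K$ the union of $F$ and the first
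$k$ caps, is that $G=\pi_1(X\sm K)$ satisfies:
\begin{enumerate}
\item[(a)] $G$ is normally generated by $\mu_1,\dots,\mu_m$;
\item[(b)] $\alpha_j',\beta_j'\in G_{m+1}$ for all $j>k$.
\end{enumerate}
For $k=0$, condition (a) follows from \eqref{eq:gp} because $\pi_1X=1$, and
(b) is the hypothesis of the theorem. Suppose that (a) and (b) hold for some
$k<n$, and put $\alpha=\alpha_{k+1}$ and $\beta=\beta_{k+1}$.

\medskip
\textsc{Step 1: Finding the next cap.}
By Lemma~\ref{lem:nilpotent}, each of $\alpha'$ and $\beta'$ is a finite
product of conjugates of elements $[\mu_i,g\mu_ig^{-1}]^{\pm1}$. So by
Lemma~\ref{lem:finger}, finitely many finger moves make both $\alpha'$ and
$\beta'$ null-homotopic in $X\sm K$. These moves replace $G$ by a quotient,
so (a) and (b) still hold, and we keep the same notation.

Join a null-homotopy of $\alpha'$ in $X\sm K$ to the annulus between
$\alpha$ and $\alpha'$, and make the result generic away from a collar of
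$\alpha$. This gives a cap $D$ on $\alpha$, disjoint from the earlier caps.

\medskip
\textsc{Step 2: Deleting the cap.}
Let $H=\pi_1(X\sm(K\cup D))$. Apply \eqref{eq:gp} to the interior of $D$ in
$Y=X\sm K$. It shows that $H\to G$ is onto, and that its kernel $N$ is
normally generated by a meridian $\nu$ of $D$.

Let $T$ be the normal circle bundle of $F$ over $\beta$. If its radius is
small enough, this torus misses $K$ and meets $D$ only in the boundary
collar of $D$. Since $\alpha$ crosses $\beta$ once, $T\cap D$ is a single
transverse point, lying over $\alpha\cap\beta$ in the direction $v$.

Removing a small disk around this point from $T$ leaves a punctured torus in
$X\sm(K\cup D)$ whose boundary is a meridian of $D$. It has a spine
consisting of a fiber $\mu$, which is a meridian of $F$, and the push-off
$b$ of $\beta$ in the direction $-v$. With suitable base paths and
orientations we therefore have
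\begin{equation}\label{eq:torus}
\nu=[\mu,b]\in H.
\end{equation}
In $T\subset X\sm K$ the loop $b$ is homotopic to $\beta'$, which is
trivial in $G$ by Step~1. Hence $b\in N$, and \eqref{eq:torus} gives
$\nu\in[H,N]$. As $\nu$ normally generates $N$, it follows that $N=[H,N]$.
Iterating this equality gives $N\subset H_q$ for every $q$.

We can now check the inductive hypothesis for $K\cup D$. The normal closure
in $H$ of the meridians of $F$ maps onto $G$, and by \eqref{eq:torus} it
contains $N$. So it equals $H$, which is (a). Likewise $H_{m+1}$ maps onto
$G_{m+1}$ and contains $N$, so it is the full preimage of $G_{m+1}$. It
therefore contains $\alpha_j'$ and $\beta_j'$ for $j>k+1$, which is (b).
This completes the induction.

\medskip
\textsc{Step 3: Forming the spheres.}
Once all $n$ caps have been constructed, let $C_i$ be the union of $F_i$
and the caps attached to it. The sets $C_1,\dots,C_m$ are pairwise disjoint.
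Cutting the domain of $F_i$ along its $\alpha$-curves gives a sphere with
two holes for each curve. Fill both holes with the cap on that curve to get
a map $S^2\to C_i$. Each cap is used once with each orientation, so this
map represents $[F_i]$. \qed

\section{Proof of Theorem~\ref{thm:parallel}}\label{sec:parallel}

If two maps homotopic to $A_0$ have disjoint images, then
$[A_0]\cdot[A_0]=0$.

Conversely, suppose that $[A_0]\cdot[A_0]=0$. Make $A_0$ a generic
immersion and resolve its double points, to obtain a closed, connected,
oriented, embedded surface $S$ representing $[A_0]$. Its normal Euler number
is $[A_0]\cdot[A_0]=0$, so it has a tubular neighborhood $S\times D^2$,
where $D^2\subset\mathbb{C}$ is the unit disk. Let $E$ be the complement of
the interior of this neighborhood, and let $\Gamma=\pi_1E$.

By \eqref{eq:gp}, the group $H_1(E)=\Gamma/\Gamma_2$ is cyclic, generated
by a meridian $\mu$. So $\Gamma/\Gamma_3$ is a central extension of a
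cyclic group, and is therefore abelian. This says that $\Gamma_2=\Gamma_3$,
and hence
\begin{equation}\label{eq:stable}
\Gamma_2=\Gamma_{m+1}.
\end{equation}

Next we adjust the trivialization. Let $f\colon H_1(S)\to H_1(E)$ be
induced by $x\mapsto(x,1)$. Since $H_1(S)$ is free, there is a homomorphism
$\ell\colon H_1(S)\to\Z$ with $f(c)=\ell(c)\mu$ for all $c$. Choose a
smooth map $\varphi\colon S\to S^1$ inducing $-\ell$ on first homology, and
reparametrize $S\times D^2$ by $(x,z)\mapsto(x,\varphi(x)z)$. In the new
coordinates every loop in $S\times\{1\}$ is null-homologous in $E$. By
\eqref{eq:stable}, every such loop lies in $\Gamma_{m+1}$.

Now choose real numbers $0<t_1<\dots<t_m<1$, and put $F_i=S\times\{t_i\}$
and $F=F_1\cup\dots\cup F_m$. Form longitudes by pushing a symplectic basis
of curves on each $F_i$ in the positive real direction. Each longitude has
the form $c\times\{t_i+\epsilon\}$ for a curve $c\subset S$. Moving the
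second coordinate to $1$ along a path in $D^2\sm\{t_1,\dots,t_m\}$ gives a
homotopy in $X\sm F$ from this longitude to $c\times\{1\}$.

Since $E\subset X\sm F$ and $c\times\{1\}\in\Gamma_{m+1}$, all the
longitudes lie in $\pi_1(X\sm F)_{m+1}$. Theorem~\ref{thm:criterion} now
gives $m$ maps $S^2\to X$ with pairwise disjoint images, each representing
$[S]=[A_0]$. By Remark~\ref{rem:category} each is homotopic to $A_0$. A
small perturbation makes them immersions and keeps them disjoint. \qed

\begin{rem}
Only finitely many relations are imposed at each stage, so the fundamental
groups of the complements need not be finitely generated. This is why
non-compact $X$ needs no separate treatment. Simple connectivity of $X$
enters through the Hurewicz theorem and through normal generation by
meridians. It cannot be dropped, as the example with $\pi_1X\cong\Z$ in
\cite[Sec.~6.2]{ST2} shows.
\end{rem}

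\end{document}
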